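\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Locus}{Locus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Td}{\mathbb{T}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
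\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\mf}{\mathfrak{m}}

\begin{document}

\title[An optimal Mukai inequality for spherical varieties]
{An optimal Mukai inequality\\for smooth spherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth spherical Fano variety of Picard number $\rho$ and
pseudo-index $\iota\ge2$. We show that the generalized Mukai inequality
$\rho(\iota-1)\le\dim X$ improves to $\rho(\iota-\frac12)\le\dim X$ unless
$\Pd^{\iota-1}$ is a direct factor of $X$. This gives the least possible
dimension for all $\rho,\iota\ge2$, even among symmetric varieties.
Consequently, whatever the size of the defect $\delta=\dim X-\rho(\iota-1)$,
at least $\rho-2\delta$ factors $\Pd^{\iota-1}$ split off $X$.
\end{abstract}

\maketitle
\tableofcontents

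\section{Introduction}

Let $X$ be a smooth complex Fano variety with Picard number $\rho_X$ and
\emph{pseudo-index}
\begin{align*}
\iota_X\coloneqq\min\{(-K_X\cdot C):\text{$C\subseteq X$ a rational curve}\}.
\end{align*}
The generalized Mukai conjecture, formulated in \cite{bcdd}, asserts that the
\emph{defect}
\begin{align*}
\delta_X\coloneqq\dim X-\rho_X(\iota_X-1)
\end{align*}
is nonnegative and vanishes only for $X\cong(\Pd^{\iota_X-1})^{\rho_X}$.

We are concerned with \emph{spherical} varieties, that is, normal varieties
with an action of a connected reductive group for which a Borel subgroup has a
dense orbit. The conjecture was proved by Casagrande for toric varieties
\cite{cas}, by Pasquier for horospherical varieties \cite{pas}, and by
Gagliardi and Hofscheier for symmetric varieties \cite{gh17}. The last paper
introduced an invariant $\wp(X)$ and reduced the spherical case to the
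inequality $\wp(X)\le\dim X-\rank X$ and its case of equality. These were
established by Bravi and Pezzini for reductive general isotropy groups
\cite{bp} and by Gagliardi, Hofscheier, and Pearson in general
\cite{ghp25,ghp26}. For arbitrary smooth Fano varieties, the conjecture is
proved in the recent preprint \cite{oai}. Building on it, Li \cite{li} has
proved the conjecture of Fujita \cite{fuj} on the varieties of defect one.

The extremal varieties in the conjecture are products, so one may ask for the
best inequality once the factors $\Pd^{\iota_X-1}$ have been removed.
Classifying the varieties of small defect gains an additive constant. We show
that, for spherical varieties, the gain is proportional to the Picard number,
and we determine it exactly.

\begin{theorem}\label{th:main}
Let $X$ be a smooth spherical Fano variety with $\iota_X\ge2$ which does not
have $\Pd^{\iota_X-1}$ as a direct factor. Then we have
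\begin{align*}
\rho_X\big(\iota_X-\tfrac12\big)\le\dim X.
\end{align*}
For all integers $\rho,\iota\ge2$ there is such a variety, which may be taken
symmetric, with $\rho_X=\rho$, $\iota_X=\iota$, and
$\dim X=\lceil\rho(\iota-\frac12)\rceil$.
\end{theorem}

Here a variety counts as a direct factor of itself. The theorem yields a
stable form of the generalized Mukai conjecture, with no restriction on the
defect. The conjecture itself is the case $\delta_X\le0$.

\begin{cor}\label{cor:stable}
Let $X$ be a smooth spherical Fano variety with $\iota_X\ge2$. Then
$X\cong(\Pd^{\iota_X-1})^k\times Y$ for some $k\ge0$ and a smooth spherical
Fano variety $Y$ (possibly a point) with
\begin{align*}
\rho_Y\le2\delta_X\qquad\text{and}\qquad\dim Y\le(2\iota_X-1)\delta_X.
\end{align*}
\end{cor}

Every closed orbit of $X$ determines a basis of the lattice of curve classes.
We prove Theorem~\ref{th:main} by adding two estimates for such a basis. The
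first one (Proposition~\ref{prop:first}) bounds the total anticanonical degree
of the basis for a suitable closed orbit. It refines the averaging argument of
\cite{cas,pas,gh17} by a term which counts nonsplit fibrations in projective
spaces. The second one (Proposition~\ref{prop:second}) shows that the classes
in the basis which cannot be decomposed occupy independent tangent directions.
The idea of adding two estimates of these kinds goes back to Casagrande's proof
of $\rho_X\le2\dim X$ for toric varieties \cite{cas}. That bound was extended
to spherical varieties in \cite{gh15}, and it is the inequality of
Theorem~\ref{th:main} with $\iota_X=1$. No known case of the generalized Mukai
conjecture is used.

\begin{remark}
Theorem~\ref{th:main} leaves several questions open. One may expect the
stronger inequality $\rho_X\iota_X\le\dim X+1$ when $\iota_X\ge2$ and $X$ is
not a product at all. We do not prove this, and we do not classify the
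varieties attaining our bound. Unlike \cite{gh17,ghp25}, we assume that $X$ is
smooth. The theorem is false for $\Q$-factorial varieties
(Example~\ref{ex:sing}), and we do not decide the $\Q$-factorial Gorenstein
case.
\end{remark}

\subsection*{List of general notation}
\begin{itemize}
\item[] $G$: a connected reductive group, replaced by a finite cover whenever
convenient,
\item[] $B$, $B^-$: opposite Borel subgroups of $G$,
\item[] $X^{B^-}$: the set of $B^-$-fixed points of $X$,
\item[] $n$, $\rho$, $d$: the numbers $\dim X$, $\rho_X$, and $n+\rho$,
\item[] $[C]$: the class of a one-cycle $C$ in $\Hom(\Pic X,\Z)$.
\end{itemize}

\section{Spherical varieties and rational curves}

In this section, $X$ is a smooth projective spherical $G$-variety. We first
collect standard facts, for which \cite[Sections~15, 17, 29, 30]{ti} is a
general reference.

Let $\Mm$ be the lattice of weights of the $B$-semi-invariant rational
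functions $f_\chi$ on $X$, and let $\Nm$ be its dual. Let $\Delta$ be the
finite set of $B$-stable prime divisors. Those which are not $G$-stable are
the \emph{colors}. The order of vanishing along $D\in\Delta$ defines
$\varrho(D)\in\Nm$, and we have $\Pic X=\Z^\Delta/\Mm$. The $G$-invariant
valuations form the cone
\begin{align*}
\Vm=\{u\in\Nm_\Q:\langle u,\gamma\rangle\le0\text{ for all }\gamma\in\Sigma\},
\end{align*}
where $\Sigma$ is the set of spherical roots, taken primitive in $\Mm$.

The map $x\mapsto Gx$ identifies $X^{B^-}$ with the set of closed orbits. For
$x\in X^{B^-}$, the vectors $\varrho(D)$ with $x\in D$ form a basis of $\Nm$.
They generate a cone $\Cm_x$, and the cones $\Cm_x$ cover $\Vm$. In particular,
\begin{align*}
\Delta_x\coloneqq\{D\in\Delta:x\notin D\}
\end{align*}
is a basis of $\Pic X$.

The variety $X$ is \emph{toroidal} if no color contains a $G$-orbit. In this
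case, the complement of the open orbit has simple normal crossings, and the
cones $\Cm_x$ subdivide $\Vm$. Moreover, the complement of the colors is the
product of an affine space and the toric variety of this fan. Every projective
spherical variety is dominated, equivariantly and birationally, by a smooth
projective toroidal one.

By \cite[Proposition~4.1]{br97}, there is a rational $n$-form $\eta$,
depending only on the open orbit, with
$\Div\eta=-\sum_{D\in\Delta}m_DD$ and $m_D=1$ for every $G$-stable $D$.

\begin{definition}
Let $x\in X^{B^-}$. We write $(\beta_{D,x})_{D\in\Delta_x}$ for the basis of
$\Hom(\Pic X,\Z)$ dual to $\Delta_x$, and we set $\beta_{D,x}\coloneqq0$ for
$D\in\Delta\setminus\Delta_x$. We define
$a_{D,x}\coloneqq(-K_X\cdot\beta_{D,x})$, so that
$-K_X\sim\sum_{D\in\Delta_x}a_{D,x}D$.
\end{definition}

The next lemma is a variant of Brion's description of the cone of curves
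\cite[3.2]{br93}, compare also \cite[Proposition~4.2]{gh17}. We include a
proof because we need an integral cycle through the point $x$.

\begin{lemma}\label{le:cycle}
For $D\in\Delta_x$, the class $\beta_{D,x}$ is represented by a connected
effective integral one-cycle which has rational components and contains $x$.
\end{lemma}

\begin{proof}
Let $\pi\colon\widetilde X\to X$ be a smooth projective toroidal model, and let
$\tilde x$ be a $B^-$-fixed point over $x$. A $B$-stable divisor avoiding $x$
pulls back to one avoiding $\tilde x$, so
$\pi_*\beta_{D,\tilde x}=\beta_{D,x}$. We may therefore assume that $X$ is
toroidal.

Let $E_1,\dots,E_r$ be the elements of $\Delta$ containing $x$, and let
$u_1,\dots,u_r\in\Mm$ be the basis dual to the $\varrho(E_j)$. For each $j$,
either $-u_j\in\Sigma$, or the facet $\Cm_x\cap u_j^\perp$ is shared with
another cone $\Cm_{x'}$. In the second case, the facet defines a toric curve
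$C$ which joins $x$ to $x'$ and avoids the colors. The representatives of
$L\in\Pic X$ supported on $\Delta_{x'}$ and on $\Delta_x$ differ by
$(L\cdot C)\Div f_{u_j}$. Hence
\begin{align*}
\beta_{D,x}=\beta_{D,x'}-\langle\varrho(D),u_j\rangle[C].
\end{align*}
If $\langle\varrho(D),u_j\rangle<0$, then either $x'\in D$ and we are done, or
it suffices to prove the claim for $x'$. Passing to $x'$ lowers the degree of
the class with respect to an ample divisor, and $X^{B^-}$ is finite. We may
thus assume that $\langle\varrho(D),u_j\rangle\ge0$ whenever
$-u_j\notin\Sigma$.

If $D$ were $G$-stable, then $\varrho(D)\in\Vm$ would be nonnegative on all the
$u_j$ and would lie in $\Cm_x$, contradicting $x\notin D$. So $D$ is a color.
For a simple root $\alpha$ moving $D$, let $C_\alpha\subseteq Gx$ be the
corresponding Schubert curve through $x$. The weights of the equations of the
colors (see \cite[Lemma~30.24]{ti}) give
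\begin{align*}
[C_\alpha]=\begin{cases}
\beta_{D,x}+\beta_{D',x}&\text{if $\alpha\in\Sigma$, where $D'$ is the other
color moved by $\alpha$,}\\
2\beta_{D,x}&\text{if $2\alpha\in\Sigma$,}\\
\beta_{D,x}&\text{otherwise.}
\end{cases}
\end{align*}
In the third case we are done. In the first two, $\varrho(D)$ is positive on a
spherical root, whose negative lies in $\cone(u_1,\dots,u_r)$. Thus
$\langle\varrho(D),u_j\rangle<0$ for some $j$, and then $-u_j\in\Sigma$. By
Luna's axioms (A1) and ($\Sigma$1), a spherical root on which such a color is
positive is a simple root moving it, or twice such a root (see \cite{lun} or
\cite[Section~2]{gh17}). We may therefore choose $\alpha$ with
$-u_j\in\{\alpha,2\alpha\}$.

Now $\bigcap_{k\ne j}E_k$ is a wonderful variety of rank one with spherical
root $\alpha$ or $2\alpha$. It is parabolically induced from
$\Pd^1\times\Pd^1$ or from $\Pd^2$, and $C_\alpha$ is respectively the diagonal
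or a conic in the fiber through $x$. For $\Pd^2$, a line through $x$ has class
$\beta_{D,x}$. For $\Pd^1\times\Pd^1$, the classes of the two rulings through
$x$ are nonzero, are nonnegative on $\Delta_x$, and add up to
$\beta_{D,x}+\beta_{D',x}$. One of them is therefore $\beta_{D,x}$.
\end{proof}

\section{Cox rings and the anticanonical divisor}

From now on, $X$ is a smooth spherical Fano variety. Until
Section~\ref{sec:ineq}, we assume $n>0$. We recall some facts on Cox rings
from \cite{adhl,br07}.

The Cox ring $\Rm=\bigoplus_{L\in\Pic X}\Rm_L$, where $\Rm_L=H^0(X,L)$, is a
finitely generated factorial $G$-algebra of dimension $d$ whose units are
constant. Let $\widehat X\subseteq\Spec\Rm$ be the complement of the common
zeros of $\Rm_{-K_X}$. As $-K_X$ is ample and globally generated, $\widehat X$
is a torsor over $X$ under the torus $\Td$ with character group $\Pic X$, and
$\Om(\widehat X)=\Rm$.

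We write $f_D\in\Rm_D$ for the equation of $D\in\Delta$. If $\tau$ is an
invariant volume form along the fibers of the torsor, then
\begin{align*}
\Omega\coloneqq\prod_{D\in\Delta}f_D^{m_D}\cdot\eta\wedge\tau
\end{align*}
is a regular and nowhere vanishing $d$-form on $\widehat X$, homogeneous of
degree $-K_X$. We set $\Delta_*\coloneqq\bigcup_x\Delta_x$ and denote by
$\Rm_*\subseteq\Rm$ the subalgebra generated by the $\Rm_D$ for
$D\in\Delta_*$.

\begin{lemma}\label{le:qf}
For every point of $\widehat X$, there exist $x\in X^{B^-}$ and $g\in G$ such
that none of the $g\cdot f_D$ with $D\in\Delta_x$ vanishes at this point. The
morphism $\widehat X\to\Spec\Rm_*$ is quasi-finite.
\end{lemma}

\begin{proof}
The closure of any $G$-orbit in $X$ contains some $x\in X^{B^-}$, which gives
the first claim. We have $a_{D,x}\ge0$ by Lemma~\ref{le:cycle}. Hence the
translates of the sections $\prod_{D\in\Delta_x}f_D^{a_{D,x}}$ lie in $\Rm_*$.
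They span a base point free subsystem of $|{-K_X}|$, which defines a finite
morphism on $X$. Finally, the degrees of the $g\cdot f_D$ in the first claim
form a basis of $\Pic X$, so these functions separate the points of the
$\Td$-orbit in question.
\end{proof}

The following result combines the averaging of \cite[Section~4]{gh17} with the
log canonicity observed in \cite{ghp25}. Thresholds at the vertex of
$\Spec\Rm$ have also been used for the Mukai conjecture by Pearson \cite{pea}.

\begin{prop}\label{prop:val}
Let $\nu$ be the order of vanishing along a prime divisor on a normal
birational model of $\widehat X$. Let $\mu>0$ be such that $\nu(s)\ge\mu$ for
all $s\in\Rm_D$ with $D\in\Delta_*$. Then there exists $x\in X^{B^-}$ with
\begin{align*}
\mu\sum_{D\in\Delta_x}a_{D,x}\le1+\nu(\Omega).
\end{align*}
\end{prop}

\begin{proof}
Define $v_x\in\Mm$ by $a_{D,x}=m_D+\langle\varrho(D),v_x\rangle$. There is a
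convex combination $\vartheta=\sum_x\lambda_xv_x$ which lies in
$\cone(\Sigma)$ (this is \cite[Lemma~13.3]{gh15}). Indeed, otherwise some
$u\in\Vm$ would be positive on every $v_x$. But $u$ lies in some $\Cm_x$, and
$v_x$ takes the values $-m_D<0$ on the generators of that cone. We set
\begin{align*}
t_D\coloneqq m_D+\langle\varrho(D),\vartheta\rangle=\sum_x\lambda_xa_{D,x}\ge0.
\end{align*}
It suffices to show $\mu\sum_Dt_D\le1+\nu(\Omega)$.

Choose a smooth projective toroidal model $\widetilde X\to X$ on which the base
ideals of all the systems $|D|$, $D\in\Delta$, become invertible. Compactify
the torsor $\widehat X\times_X\widetilde X$ to a $(\Pd^1)^\rho$-bundle $Z$ over
$\widetilde X$. The complement $\partial Z$ of the part of the torsor over the
open orbit has simple normal crossings. The rational functions in $\Rm_D$
generate an invertible sheaf $\Om_Z(-F_D)$. Both $F_D$ and $\Div\Omega$ are
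supported on $\partial Z$.

Let $E$ be a component of $\partial Z$. The form $\eta\wedge\tau$ has a simple
pole along $E$. The restriction of $\nu_E$ to $\C(X)$ is $G$-invariant
(possibly trivial), hence nonpositive on $\vartheta$. Therefore
\begin{align*}
1+\nu_E(\Omega)=\sum_Dm_D\nu_E(f_D)\ge\sum_Dt_D\nu_E(f_D)\ge\sum_Dt_D\nu_E(F_D).
\end{align*}
This says $\Div\Omega+\partial Z\ge\sum_Dt_DF_D$. The pair $(Z,\partial Z)$ is
log canonical, and $t_D=0$ outside $\Delta_*$, so we obtain
\[
1+\nu(\Omega)\ge\nu(\Div\Omega+\partial Z)\ge\sum_Dt_D\nu(F_D)\ge\mu\sum_Dt_D.
\qedhere
\]
\end{proof}

\section{Covering families and projective bundles}

We fix an integer $\iota$ with $2\le\iota\le\iota_X$. By Lemma~\ref{le:cycle},
we have $a_{D,x}\ge\iota$ for $D\in\Delta_x$.

\begin{definition}
Let $I$ be the set of classes of the families of rational curves of
anticanonical degree $\iota$ which cover $X$. For $\beta\in I$, the
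\emph{$\beta$-degree} of an element of $\Rm_L$ is $(L\cdot\beta)$. For
$J\subseteq I$, we denote by $\Rm^J$ the subalgebra of elements whose
$\beta$-degree is zero for all $\beta\in J$.
\end{definition}

A covering class is nonnegative on effective divisors, so these gradings are
nonnegative. Hence $\Rm^J$ contains the factors of its nonzero elements and is
factorial. Being a ring of torus invariants, it is finitely generated.

\begin{lemma}\label{le:cov}
For every $x\in X^{B^-}$, we have $I\subseteq\{\beta_{D,x}:D\in\Delta_x\}$. In
particular, $\sum_{\beta\in I}(D\cdot\beta)\le1$ for every $D\in\Delta_*$.
\end{lemma}

\begin{proof}
For $\beta\in I$, the coefficients in
$\beta=\sum_{D\in\Delta_x}(D\cdot\beta)\beta_{D,x}$ are nonnegative integers.
Comparing anticanonical degrees, we see that they add up to $1$.
\end{proof}

\begin{prop}\label{prop:J}
There is a subset $J\subseteq I$ with the following properties, where
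$A\coloneqq\Rm^J$ and $K$ is the field of fractions of $A$.
\begin{enumerate}
\item We have $\dim\Rm^I\le d-(\iota+1)|I|+|J|$.
\item The algebra $\Rm\otimes_AK$ is a polynomial ring over $K$ in variables
$z_{\beta,j}$, where $\beta\in J$ and $1\le j\le\iota$. The variable
$z_{\beta,j}$ has degree $1$ for $\beta$ and degree $0$ for the other classes
in $J$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{le:qf}, the ring $\Rm$ is algebraic over $\Rm_*$. We may thus
extend a homogeneous transcendence basis of $\Rm^I$ to a transcendence basis
$g_1,\dots,g_d$ of $\Rm$ by elements of the spaces $\Rm_D$, $D\in\Delta_*$. By
Lemma~\ref{le:cov}, each new element has degree $1$ for one $\beta\in I$ and
degree $0$ for the others. Denote those belonging to $\beta$ by
$z_{\beta,1},\dots,z_{\beta,n_\beta}$. We have
\begin{align*}
dg_1\wedge\dots\wedge dg_d=h\,\Omega
\end{align*}
with $0\ne h\in\Rm$. The $\beta$-degree of $h$ is $n_\beta-\iota$, so
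$n_\beta\ge\iota$. We set $J\coloneqq\{\beta\in I:n_\beta=\iota\}$. Then (1)
follows from $\dim\Rm^I=d-\sum_\beta n_\beta$, and we have $h\in A$.

Let $s\in\Rm$ be homogeneous and $\beta\in J$. Replacing $z_{\beta,j}$ by $s$
in the wedge product shows that $h\,\partial s/\partial z_{\beta,j}$ lies in
$\Rm$. Its $\beta$-degree is one less than that of $s$, and its other degrees
for $J$ are those of $s$. In particular, $\partial/\partial z_{\beta,j}$
vanishes on $A$, so the $z_{\beta,j}$ with $\beta\in J$ are algebraically
independent over $A$. If $s$ has $\beta$-degree $k$, then
\begin{align*}
ks=\sum_jz_{\beta,j}\frac{\partial s}{\partial z_{\beta,j}},
\end{align*}
as both sides are derivations and agree on the $g_i$. Induction on the sum of
the degrees for $J$ gives $\Rm[h^{-1}]=A[h^{-1}][z_{\beta,j}:\beta\in J]$,
which proves (2).
\end{proof}

We keep $J$, $A$, and $K$. For $\beta\in J$, let $\Em_\beta\subseteq\Rm$
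consist of the elements of degree $1$ for $\beta$ and degree $0$ for the other
classes in $J$. This is a finitely generated $A$-module of rank $\iota$. We
call $X$ a \emph{split bundle} if it is the projectivization of a direct sum of
$\iota$ line bundles on a smooth projective variety.

\begin{prop}\label{prop:split}
If $\Em_\beta$ is generated by $\iota$ homogeneous elements for some
$\beta\in J$, then $X$ is a split bundle.
\end{prop}

\begin{proof}
Let $z_1,\dots,z_\iota$ be such generators, and set
$S\coloneqq\Rm^{\{\beta\}}$. By Proposition~\ref{prop:J}(2), the subring
$S[z_1,\dots,z_\iota]$ is a polynomial ring over $S$ and has the same field of
fractions as $\Rm$. It contains $\Rm_*$ by Lemma~\ref{le:cov}. By
Lemma~\ref{le:qf} and Zariski's main theorem,
$\widehat X\to\Spec S\times\Ad^\iota$ is an open immersion. Its complement
contains no divisor: the target is factorial, and the equation of such a
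divisor would be a nonconstant unit of $\Rm$. Hence
$\Rm=S[z_1,\dots,z_\iota]$.

Let $\widehat X'$ be the image of $\widehat X$ in $\Spec S$. We claim that
\begin{align}\label{eq:prod}
\widehat X=\widehat X'\times(\Ad^\iota\setminus\{0\}).
\end{align}
The elements of $\Rm_{-K_X}$ are forms of degree $\iota$ in the $z_j$, which
gives the inclusion ``$\subseteq$''. Let $y\in\widehat X'$. By
Lemmas~\ref{le:qf} and~\ref{le:cov}, the degrees of the homogeneous elements of
$S$ not vanishing at $y$ generate $\beta^\perp\subseteq\Pic X$. So the
stabilizer of $y$ in $\Td$ is the one-parameter subgroup $\beta$. Therefore
$z\mapsto(y,z)$ induces an injective morphism to $X$ from the nonempty open
set of those $[z]\in\Pd^{\iota-1}$ with $(y,z)\in\widehat X$. Suppose that a
line meets both this set and its complement. On this line, the anticanonical
sections are forms of degree $\iota$ with a common zero. Its image is then a
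rational curve of anticanonical degree less than $\iota$, which is impossible.
This proves \eqref{eq:prod}.

Let $\Td'\subseteq\Td$ be the kernel of the character $\deg z_1$. By
\eqref{eq:prod}, the variety $\widehat X'$ is smooth and is a $\Td'$-torsor
over the closed subvariety $X'\coloneqq\{z_2=\dots=z_\iota=0\}$ of $X$.
Moreover, $X=\widehat X'\times^{\Td'}\Pd^{\iota-1}$, where $\Td'$ acts by
diagonal matrices. So $X$ is a split bundle over $X'$.
\end{proof}

\begin{prop}\label{prop:first}
If $X$ is not a split bundle, then there exists $x\in X^{B^-}$ with
\begin{align*}
\sum_{D\in\Delta_x}a_{D,x}\le d-|J|.
\end{align*}
\end{prop}

\begin{proof}
We have $A\ne\C$: otherwise $J\ne\emptyset$ and Proposition~\ref{prop:split}
would apply. Let $\mf\subseteq A$ be the maximal ideal spanned by the
homogeneous elements of nonzero degree, and set
$e\coloneqq\dim A=d-\iota|J|$. Let $Y$ be the normalized blow-up of $\Spec A$
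at $\mf$, let $E\subseteq Y$ be a prime divisor over $\mf$ with valuation
$\nu$, and set $\mu\coloneqq\nu(\mf)>0$. As $E$ is finite over the
projectivized tangent cone, there are $g_1,\dots,g_e\in\mf$ with
$\nu(g_k)=\mu$ such that $g_2/g_1,\dots,g_e/g_1$ restrict to algebraically
independent functions on $E$.

For $\beta\in J$, let $\det_\beta$ be a determinant function on the $K$-vector
space $\Em_\beta\otimes_AK$. As $A$ is factorial, we may scale it so that its
values on $\Em_\beta^\iota$ lie in $A$ and have no common prime factor. It then
takes homogeneous values on tuples of homogeneous elements. Among these tuples,
choose $z_\beta=(z_{\beta,1},\dots,z_{\beta,\iota})$ with
$\nu(\det_\beta z_\beta)$ minimal. Cramer's rule has two consequences.
\begin{enumerate}
\item[(a)] Every element of $\Em_\beta$ is a linear combination of the
$z_{\beta,j}$ whose coefficients in $K$ have nonnegative valuation.
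\item[(b)] We have $\det_\beta z_\beta\in\mf$. Otherwise this element would be
a nonzero constant and $z_\beta$ would generate $\Em_\beta$, which
Proposition~\ref{prop:split} excludes.
\end{enumerate}

For arbitrary tuples $w_\beta\in\Em_\beta^\iota$, define $h(w)\in\Rm$ by
\begin{align*}
dg_1\wedge\dots\wedge dg_e\wedge\bigwedge_{\beta,j}dw_{\beta,j}=h(w)\,\Omega.
\end{align*}
A comparison of degrees shows $h(w)\in A$. The $dg_k$ span the differentials of
$K$, so $h$ is $A$-multilinear and alternating in each tuple. Hence
$h(w)=c\prod_\beta\det_\beta w_\beta$ for some $c\in K$. Given a prime element
of $A$, we can choose $w$ such that it divides none of the
$\det_\beta w_\beta$. It follows that $c\in A$, and (b) yields
\begin{align}\label{eq:drop}
\nu(h(z))\ge|J|\mu.
\end{align}

By Proposition~\ref{prop:J}(2), the functions $z_{\beta,j}/g_1$ identify
$Y\times\Ad^{\iota|J|}$ with a birational model of $\widehat X$. We extend
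$\nu$ to the order of vanishing along $E\times\Ad^{\iota|J|}$. The $d$
functions $g_k$ and $z_{\beta,j}$ all have valuation $\mu$, and their $d-1$
nontrivial quotients by $g_1$ are algebraically independent on this divisor.
So the wedge product of their logarithmic differentials has a pole of order
exactly one. Together with \eqref{eq:drop}, this gives
\begin{align*}
1+\nu(\Omega)=d\mu-\nu(h(z))\le(d-|J|)\mu.
\end{align*}
For $D\in\Delta_*$, Lemma~\ref{le:cov} shows that $\Rm_D$ is contained in $\mf$
or in some $\Em_\beta$. By (a), we have $\nu\ge\mu$ on $\Rm_D$ in both cases.
The result follows from Proposition~\ref{prop:val}.
\end{proof}

\section{Unsplit families and tangent directions}

In this section, we fix $x\in X^{B^-}$ and write $\beta_D$ and $a_D$ for
$\beta_{D,x}$ and $a_{D,x}$.

\begin{definition}
A divisor $D\in\Delta_x$ is \emph{unsplit} if $\beta_D$ is not a sum of two or
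more (not necessarily distinct) classes of rational curves. For such $D$, a
\emph{$D$-curve} is a rational curve of class $\beta_D$ through $x$. A
\emph{$D$-section} is an element $s\in\Rm_L$ vanishing at $x$, where $L$ is any
class with $(L\cdot\beta_D)=1$ and $(L\cdot\beta_E)\le0$ for all unsplit
$E\ne D$.
\end{definition}

For unsplit $D$, the $D$-curves form a projective subset of the Chow variety,
which is nonempty by Lemma~\ref{le:cycle}. Their union $X_D$ is closed, and
each of its irreducible components contains $x$.

\begin{lemma}\label{le:section}
For every $D$-curve $C$, some $D$-section does not vanish identically on $C$.
\end{lemma}

\begin{proof}
The $D$-curves on which all $D$-sections vanish form a closed $B^-$-stable
subset of the Chow variety. By Borel's fixed point theorem, we may assume that
$C$ is $B^-$-stable. The curve $C$ meets $D$ in a single point $x'$ and is
disjoint from the other elements of $\Delta_x$.

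Suppose that $bx'\ne x'$ for some $b\in B^-$. Then $f_D$ and $b\cdot f_D$ have
different zeros on $C$. A nontrivial linear combination of them vanishes at $x$
and is the required section.

Otherwise $x'\in X^{B^-}$. As $\Delta_{x'}$ has $\rho$ elements, we have
$\Delta_{x'}=(\Delta_x\setminus\{D\})\cup\{D'\}$ for some $D'$ containing $x$
but not $C$. The number $(D'\cdot\beta_D)$ is positive, and it is a unit since
both sets are bases of $\Pic X$. So it equals $1$. For
$E\in\Delta_x\setminus\{D\}$, evaluation on $\Delta_{x'}$ shows
\begin{align*}
\beta_E=\beta_{E,x'}+(D'\cdot\beta_E)[C].
\end{align*}
If $E$ is unsplit, Lemma~\ref{le:cycle} forces $(D'\cdot\beta_E)\le0$. Hence
$f_{D'}$ is the required section.
\end{proof}

\begin{prop}\label{prop:second}
Let $U$ be the set of unsplit $D\in\Delta_x$ with $\beta_D\notin I$. Then we
have
\begin{align*}
\iota\big(|U|+|I|\big)\le n+|J|.
\end{align*}
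\end{prop}

\begin{proof}
Let $D\in U$, and let $V$ be a component of the space of rational curves on $X$
containing a $D$-curve. It is proper because $D$ is unsplit. The inequality of
Ionescu and Wi\'sniewski (see \cite[IV.2.6]{kol}) gives
\begin{align*}
\dim X_D\ge a_D-1+\big(n-\dim\Locus(V)\big).
\end{align*}
Since $\beta_D\notin I$, either $a_D>\iota$ or $V$ does not cover $X$. In both
cases, we obtain $\dim X_D\ge\iota$.

A $D$-section which is not identically zero on a $D$-curve $C$ has exactly one
zero on the normalization of $C$. This zero is simple and lies over $x$. By
Lemma~\ref{le:section}, every $D$-curve is therefore smooth at $x$, and the
differential of some $D$-section is nonzero on its tangent line. Let
$T_D\subseteq T_xX$ be the span of these lines. Choose $D$-sections
$s_{D,1},\dots,s_{D,r_D}$ such that the $ds_{D,k}|_{T_D}$ form a basis of the
span of all $ds|_{T_D}$, where $s$ runs through the $D$-sections. On each
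$D$-curve, one of the $s_{D,k}$ is then nonzero and vanishes only at $x$. So
$x$ is their only common zero on $X_D$, and Krull's theorem gives
$r_D\ge\dim X_D\ge\iota$.

For $E\in U\setminus\{D\}$, a $D$-section has nonpositive degree on every
$E$-curve and vanishes at $x$. It thus vanishes on every $E$-curve, and its
differential vanishes on $T_E$. It follows that the differentials at $x$ of all
the $s_{D,k}$, $D\in U$, are linearly independent. After division by suitable
Laurent monomials in the $f_E$, $E\in\Delta_x$, these sections become
algebraically independent elements of $\C(X)$. The $f_E$ are algebraically
independent over $\C(X)$. Hence the $s_{D,k}$ and the $f_E$ together are
algebraically independent in $\Rm$.

By Lemma~\ref{le:cov}, each $\beta\in I$ equals some $\beta_E$, and $E$ is
unsplit because $a_E=\iota$. The $\beta$-degree of $s_{D,k}$ is therefore
nonpositive, hence zero. So $\Rm^I$ contains all the $s_{D,k}$, as well as the
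$\rho-|I|$ elements $f_E$ with $\beta_E\notin I$. With
Proposition~\ref{prop:J}(1), we obtain
\begin{align*}
\iota|U|+\rho-|I|\le\dim\Rm^I\le n+\rho-(\iota+1)|I|+|J|,
\end{align*}
which is the assertion.
\end{proof}

\section{The inequality}\label{sec:ineq}

Split bundles will be removed by induction. The classes $M_i$ in the following
statement record the twisting of the bundles which have already been removed.

\begin{theorem}\label{th:ind}
Let $\iota\ge2$ be an integer, and let $X$ be a smooth spherical Fano variety
(possibly a point) without a direct factor $\Pd^{\iota-1}$. Let
$M_1,\dots,M_q\in\Pic X$ be nonzero, and set
$\psi(\beta)\coloneqq|\{i:(M_i\cdot\beta)\ne0\}|$. Assume that
\begin{align*}
(-K_X\cdot C)\ge\iota+\psi([C])
\end{align*}
for every rational curve $C\subseteq X$. Then we have $(2\iota-1)\rho+q\le2n$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$, we have $\rho=q=0$.

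Assume first that $X$ is a split bundle
$\Pd(L_1\oplus\dots\oplus L_\iota)\to X'$. The base $X'$ is Fano by
\cite[Corollary~2.9]{kmm}, and it is spherical since the action of $G$ descends
by Blanchard's lemma. A line in a fiber has anticanonical degree $\iota$, so
every $M_i$ has degree zero on it and descends to $X'$. Let $C'\subseteq X'$ be
a rational curve, and set $l_j\coloneqq(L_j\cdot C')$. Regarding $X$ as the
bundle of lines, let $C$ be the lift of $C'$ given by a summand of maximal
degree $l$. Then
\begin{align}\label{eq:base}
(-K_{X'}\cdot C')=(-K_X\cdot C)+\sum_j(l-l_j)\ge\iota+\psi([C'])+\sum_j(l-l_j).
\end{align}
Suppose that $X'\cong\Pd^{\iota-1}\times X''$. Applying \eqref{eq:base} to a
line in the first factor shows that all the $L_j-L_1$ come from $X''$. Then
$\Pd^{\iota-1}$ would be a direct factor of $X$. So $X'$ has no such factor.
Likewise, the $L_j$ are not all isomorphic, say
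$M_{q+1}\coloneqq L_1-L_2\ne0$. By \eqref{eq:base}, the induction hypothesis
applies to $X'$ and $M_1,\dots,M_{q+1}$. It gives
\begin{align*}
(2\iota-1)(\rho-1)+q+1\le2(n-\iota+1),
\end{align*}
which is the assertion.

Now assume that $X$ is not a split bundle, and take $x$ as in
Proposition~\ref{prop:first}. The function $\psi$ is subadditive. By
Lemma~\ref{le:cycle}, we therefore have $a_D\ge\iota+\psi(\beta_D)$ for every
$D\in\Delta_x$, and $a_D\ge2\iota+\psi(\beta_D)$ if $D$ is not unsplit. There
are $|U|+|I|$ unsplit divisors. Moreover, $\sum_D\psi(\beta_D)\ge q$, since the
$\beta_D$ form a basis and the $M_i$ are nonzero.
Propositions~\ref{prop:first} and~\ref{prop:second} now yield
\[
2\iota\rho+q\le\sum_{D\in\Delta_x}a_D+\iota\big(|U|+|I|\big)
\le(n+\rho-|J|)+(n+|J|)=2n+\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The inequality is Theorem~\ref{th:ind} for $\iota=\iota_X$ and $q=0$. The
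varieties of least dimension are given in Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Write $X\cong(\Pd^{\iota_X-1})^k\times Y$ with $k$ maximal. Then $Y$ is a
smooth Fano variety, spherical by Blanchard's lemma, and
$\dim Y=\rho_Y(\iota_X-1)+\delta_X$. Theorem~\ref{th:ind} applies to $Y$ with
$\iota=\iota_X$ and $q=0$ and gives $\rho_Y\le2\delta_X$. The bound on $\dim Y$
follows.
\end{proof}

\section{Optimality}

\begin{example}\label{ex:sharp}
Let $\iota\ge2$, and let $W$ be the blow-up of $\Pd^{2\iota-1}$ along a linear
subspace of dimension $\iota-2$. Its nef cone is generated by the pullbacks
$H_1$, $H_2$ of the hyperplane classes under $W\to\Pd^{2\iota-1}$ and
$W\to\Pd^\iota$, and $-K_W=\iota(H_1+H_2)$. A line in a fiber of the second map
has anticanonical degree $\iota$, so $\iota_W=\iota$.

For $k\ge1$, the varieties $W^k$ and $W^k\times\Pd^\iota$ have pseudo-index
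$\iota$ and Picard number $\rho=2k$ and $\rho=2k+1$ respectively. In both
cases, the dimension is $\lceil\rho(\iota-\frac12)\rceil$. Every nonzero nef
class $H$ on them satisfies $H^\iota\ne0$, so they have no direct factor
$\Pd^{\iota-1}$. They are toric, and hence symmetric in the sense of
\cite{gh17}, the involution being the inversion of the torus.

One may also take for $W$ the flag variety $\Pd(T_{\Pd^\iota})$, which gives
homogeneous examples. For either choice, $(\Pd^{\iota-1})^m\times W^k$ has
defect $k$ and attains both bounds in Corollary~\ref{cor:stable}.
\end{example}

\begin{example}\label{ex:sing}
For $\Q$-factorial Fano varieties which are not products, the defect does not
bound the Picard number at all. Let $\rho\ge3$, let $e_1,\dots,e_{\rho-1},h$ be
a basis of $\Z^\rho$, and set $w\coloneqq\rho h+\sum_ie_i$. Consider the
polynomial ring with three variables of each of the degrees $e_i$ and $w$, and
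two variables of degree $h$. It is the Cox ring of a toric Fano variety $X$ of
dimension $2\rho+2$ with
\begin{align*}
-K_X=6\sum_ie_i+(3\rho+2)h
=\Big(3-\frac2\rho\Big)\sum_ie_i+\Big(3+\frac2\rho\Big)w.
\end{align*}
The minimal sets of degrees whose cone contains $-K_X$ are
$\{e_1,\dots,e_{\rho-1},h\}$ and $\{e_1,\dots,e_{\rho-1},w\}$. Hence $X$ is
$\Q$-factorial of Picard number $\rho$, and the classes $e_i$ and $w$ are
Cartier and nef. It follows that $\iota_X\ge3-2/\rho>2$, and therefore
$\delta_X\le4$. The $\rho+1$ distinct degrees form a minimal linearly dependent
set, so $X$ is not a product.
\end{example}

\end{document}
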